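\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\codim}{codim}
\let\le=\leqslant
\let\ge=\geqslant

\title{A short proof of the almost solubility of Lie type algebras\\ with an automorphism of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Lie type algebra every product $[[a,b],c]$ has the form
$\alpha[a,[b,c]]+\beta[[a,c],b]$, where the scalars $\alpha\ne0$ and
$\beta$ may depend on $a,b,c$. Makarenko's theorem states that such an
algebra with an automorphism of order $n$ and an $m$-dimensional
fixed-point subalgebra contains a soluble ideal whose derived length is
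bounded in terms of $n$ and whose codimension is bounded in terms of $m$
and $n$. We give a short self-contained proof of this theorem and of its
graded version, over any field. A single extremal subspace replaces the
generalized centralizers, representatives and $zc$-elements of the
earlier proofs.
\end{abstract}

\section{Introduction}

Kreknin~\cite{kr} showed that a fixed-point-free automorphism of order
$n$ forces a Lie algebra to be soluble of $n$-bounded derived length.
(A quantity is \emph{$(m,n,\dots)$-bounded} if it has an upper bound
depending only on $m,n,\dots$.) Khukhro and Makarenko~\cite{km,mk}
allowed a fixed-point subalgebra of finite dimension $m$ and obtained the
same conclusion for an ideal of $(m,n)$-bounded codimension.

Makarenko~\cite{ma} carried this result over to a class containing all
Lie, associative and Leibniz algebras. An algebra $L$ over a field $\F$
is of \emph{Lie type} if every triple $a,b,c\in L$ satisfies a relation
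\begin{equation}\label{lt}
[[a,b],c]=\alpha[a,[b,c]]+\beta[[a,c],b],\qquad
\alpha,\beta\in\F,\quad \alpha\ne0,
\end{equation}
whose coefficients may vary with the triple. Our purpose is to give a
short proof of her theorem.

\begin{theorem}\label{t-aut}
Let $L$ be a Lie type algebra, of any dimension and over any field, with
an automorphism of finite order $n$ whose fixed-point subalgebra has
finite dimension $m$. Then $L$ contains a soluble ideal of $n$-bounded
derived length and of finite $(m,n)$-bounded codimension.
\end{theorem}

As usual, the eigenspaces of the automorphism lead to a problem about
gradings. A \emph{$(\Z/n\Z)$-graded Lie type algebra} is an algebra
$L=\bigoplus_{i\in\Z/n\Z}L_i$ with $[L_i,L_j]\subseteq L_{i+j}$ in which
\eqref{lt} is required only of homogeneous $a,b,c$. Bergen and
Grzeszczuk~\cite{bg} proved that such an algebra is soluble when $L_0=0$.
The general statement is again from~\cite{ma}, where its consequences for
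Leibniz algebras and color Lie superalgebras can be found.

\begin{theorem}\label{t-gr}
Let $L$ be a $(\Z/n\Z)$-graded Lie type algebra over any field, with
$\dim L_0=m<\infty$. Then $L$ contains a homogeneous soluble ideal of
$n$-bounded derived length and of finite $(m,n)$-bounded codimension. If
$m=0$, then $L$ itself is soluble of $n$-bounded derived length.
\end{theorem}

The proofs in \cite{mk,ma} use Khukhro's method of generalized
centralizers~\cite{kh90}. They construct centralizers and two kinds of
representatives on many levels, and then nested products called
$zc$-elements. These are shown to vanish by an induction that consumes
levels and is governed by four sequences of parameters. We know of no
simpler proof, even for Lie algebras.

Two observations make this apparatus unnecessary. First, one can choose a
subspace $U$ of bounded codimension so that the spaces
$K_k=[U_k,L_{-k}]+[L_{-k},U_k]$ do not change when $U$ is shrunk
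moderately. The $K_k$ are then ideals of $L_0$, and each can be generated
afresh by elements independent of any bounded set given in advance.
Hence there are no levels to keep track of. Second, suitable sums $I_t$
of the $K_k$, one for each residue $t$, act nilpotently on $L_t$ and are
preserved by the operation occurring in Khukhro's solubility criterion.
Each use of the criterion increases the number of ideals $I_t$ containing
a given piece of the zero component, so after $n$ uses that component is
zero. This count (Proposition~\ref{p-count}) replaces the induction on
$zc$-elements.

Several computations are adapted from earlier work, and all are proved
here in full. Proposition~\ref{p-crit} is Khukhro's
criterion~\cite{kh01}, as extended in~\cite{ma}, and we follow his
argument. Lemma~\ref{l-ideal} shortens the first step of
\cite[Lemma~9]{mk}. The collecting process in Lemma~\ref{l-coll} comes
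from \cite[Lemma~6]{mk}, and Lemmas~\ref{l-four} and~\ref{l-arith} retain
the ideas of \cite[Lemmas 4, 7, 11, 12, 14]{mk}. The Lie type versions of
those lemmas are in~\cite{ma}.

One further point arises in deducing Theorem~\ref{t-aut}. When $\alpha$
and $\beta$ vary, adjoining a root of unity to $\F$ can destroy
property~\eqref{lt}. This is not addressed in the version of~\cite{ma}
cited here, and in the later paper~\cite{ma2} the field is extended only
when the coefficients are constant. We show that a Lie type algebra
either admits constant coefficients or is almost soluble with absolute
bounds. This supplement is not needed for Theorem~\ref{t-gr}, for Lie,
associative or Leibniz algebras, or when $\F$ contains a primitive $n$th
root of unity.

Notation is fixed in \S\,2 and the criterion is proved in \S\,3. The
subspace $U$ and the soluble ideal are constructed in \S\,4. We study the
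$K_k$ in \S\,5 and finish the proof of Theorem~\ref{t-gr} in \S\,6.
Field extensions are treated in \S\,7, and Theorem~\ref{t-aut} is deduced
in \S\,8.

\section{Preliminaries}

In \S\S\,2--6 we put $G=\Z/n\Z$, write $\Z k$ for the subgroup generated
by $k\in G$, and let $L$ be a $G$-graded Lie type algebra. All subspaces
in these sections are homogeneous, that is, $H=\bigoplus_i H_i$ with
$H_i=H\cap L_i$. Angle brackets denote the generated subalgebra, and
$L^{(d)}$ is the $d$th derived algebra.

We calculate with subspaces rather than elements, using the product
\[
XY=[X,Y]+[Y,X].
\]
It is commutative and distributes over sums. Products without
parentheses are left-normed: $XYZ=(XY)Z$, and $XY^t=XY\cdots Y$ with $t$
factors $Y$. In particular, $XY^0=X$.

Since $\alpha\ne0$ in \eqref{lt}, any monomial in three homogeneous
elements is a linear combination of two monomials whose inner brackets
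contain the other two pairs of these elements. Therefore
\begin{align}
XYZ&\subseteq XZY+X(YZ),\label{j1}\\
X(YZ)&\subseteq XYZ+XZY.\label{j2}
\end{align}
The proof of Theorem~\ref{t-gr} uses \eqref{lt} only through these
inclusions.

\begin{lemma}\label{l-calc}
\textup{(a)} If $W$ is a product of subspaces, with any bracketing, then
$WZ$ lies in the sum of the products obtained from $W$ by replacing one
factor $X$ with $XZ$.

\textup{(b)} A product of a factor $X$ and $j$ further factors contained
in $B$, in any order and with any bracketing, lies in $XB^j$. In
particular, $\langle B\rangle^{(1)}\subseteq LB$.

\textup{(c)} Let $H_1,\dots,H_l$ be ideals of $L_0$. Deleting a factor
$H_i$ from a product $L_sH_{i_1}\cdots H_{i_j}$ can only enlarge it.
Consequently,
\[
L_s(H_1+\dots+H_l)^{lt}\subseteq L_sH_1^t+\dots+L_sH_l^t .
\]
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{j1} by induction. For (b), use commutativity
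to write the product as $XQ_1\cdots Q_i$, where the $Q$'s are products of
the other factors, and expand them by \eqref{j2}. In (c), every initial
segment $W$ satisfies $WL_0\subseteq W$ by (a). This proves the first
assertion, and the second follows by the pigeonhole principle.
\end{proof}

\section{Solubility criterion}

\begin{proposition}\label{p-crit}
For every $T\ge1$ there is an $(n,T)$-bounded number $d$ such that
$L^{(d)}\subseteq L(LL_0^T)$ for all $G$-graded Lie type algebras $L$.
\end{proposition}

\begin{proof}
Write $L_n=L_0$ and
\[
R_k(L,T)=\langle LL_0^T,\,L_{k+1},\dots,L_n\rangle\qquad(0\le k\le n).
\]
By induction on $k$ we find numbers $d(k,T)$ such that
$L^{(d(k,T))}\subseteq R_k(L,T)$ for all $L$. Since
$R_n(L,T)=\langle LL_0^T\rangle$, Lemma~\ref{l-calc}(b) then allows us to
take $d=d(n,T)+1$.

We start with $d(0,T)=0$. Let $k\ge1$, $e=d(k-1,2T)$ and $R=R_k(L,T)$.
Note that $RL_0\subseteq R$ by Lemma~\ref{l-calc}(a). The induction
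hypothesis and Lemma~\ref{l-calc}(b) give
\[
L^{(e+1)}\cap L_k\subseteq
\sum_{j\in G}L_{k-j}(L_jL_0^{2T})+\sum_{j=k}^{n}L_{k-j}L_j .
\]
Applying \eqref{j2} $T$ times to a term of the first sum, we get
\[
L_{k-j}(L_jL_0^{2T})\subseteq L_kL_0+(L_{k-j}L_0^T)(L_jL_0^T)
\subseteq L_kL_0+R .
\]
In the second sum the terms with $j=k$ or $j=n$ equal $L_kL_0$. The
others lie in $R$, because $k<j<n$ implies $k<n+k-j<n$. Thus
\[
L^{(e+1)}\cap L_k\subseteq R+L_kL_0 .
\]
Apply this inclusion in turn to the algebras $L^{(i(e+1))}$, $0\le i<T$.
For $M=L^{(T(e+1))}$ we obtain $M_k\subseteq R+L_kL_0^T=R$. The induction
hypothesis for $M$ now gives $M^{(e)}\subseteq R_{k-1}(M,2T)\subseteq R$,
so we can put $d(k,T)=T(e+1)+e$.
\end{proof}

This settles the case $m=0$ of Theorem~\ref{t-gr}. Until the end of
\S\,6 we assume that $\dim L_0=m$ is finite and positive.

\section{A stable subspace and construction of the soluble ideal}

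Put $\ell=2n(2n+1)$ and $\sigma=8mn+1$.

\begin{lemma}\label{l-stable}
There is a subspace $U$ of $(m,n)$-bounded codimension, with $U_0=0$,
such that the spaces
\[
K_k=U_kL_{-k}\subseteq L_0\qquad(k\in G)
\]
have the following property. For every $k$ and every subspace $B$ of
dimension at most $\sigma$ there are $X\subseteq L_k$ and
$Y\subseteq L_{-k}$, each of dimension at most $m$, such that
\begin{equation}\label{fresh}
XY=K_k\qquad\text{and}\qquad (X+Y)B^j\subseteq U\quad(0\le j\le\ell).
\end{equation}
Moreover, $K_k=K_{-k}$ is an ideal of $L_0$.
\end{lemma}

\begin{proof}
Let $C=(2\sigma+1)^\ell$ and $D=(2m+1)C$. All codimensions are taken in
$L$. Begin with $U=\bigoplus_{k\ne0}L_k$. If $U$ has a subspace $U'$ such
that $\codim U'\le D\codim U$ and $U'_kL_{-k}\ne U_kL_{-k}$ for some $k$,
replace $U$ by $U'$ and repeat. Each step decreases
$\sum_k\dim U_kL_{-k}$, which is at most $mn$. So the process stops, and
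then $\codim U\le mD^{mn}$.

Given $B$, consider all compositions of at most $\ell$ left or right
multiplications by elements of a homogeneous basis of $B$, including the
identity map. There are at most $C$ of them. The intersection $V$ of the
preimages of $U$ under these maps is homogeneous, has codimension at most
$C\codim U$, and satisfies $VB^j\subseteq U$ for $0\le j\le\ell$. Write
$L=V\oplus A$ and define $U'$ by
\[
U'_k=\{v\in V_k:\ [v,A_{-k}]=[A_{-k},v]=0\}.
\]
Since these products lie in $L_0$, we have
$\codim U'\le(2m+1)\dim A\le D\codim U$. The choice of $U$ gives
$K_k=U'_kL_{-k}=U'_kV_{-k}$. Hence $K_k$ is spanned by at most $m$
products $[x,y]$ or $[y,x]$ with $x\in U'_k$ and $y\in V_{-k}$. The spans
$X$ and $Y$ of these $x$ and $y$ satisfy \eqref{fresh}.

Finally, take $B=L_0$ in \eqref{fresh}. Then
$K_k=XY\subseteq L_kU_{-k}=K_{-k}$ for every $k$, so $K_k=K_{-k}$. Also,
$K_kL_0\subseteq(XL_0)Y+X(YL_0)\subseteq U_kL_{-k}=K_k$.
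\end{proof}

We fix $U$ and the $K_k$ from now on, and put $K=\sum_kK_k$.

\begin{lemma}\label{l-ideal}
The algebra $L$ has a homogeneous ideal $Z$ of $(m,n)$-bounded
codimension such that $Z_0\subseteq K$.
\end{lemma}

\begin{proof}
Write $L=U\oplus B$. Let $V_i$ consist of those $v\in L_i$ for which
$(\F v)B^j\cap L_0=0$ whenever $0\le j<n$. Counting compositions of
multiplications as above, we see that $V=\bigoplus V_i$ has codimension
at most $m(2\dim B+1)^{n-1}$. Let $Z=\sum_{t\ge0}VL^t$ be the ideal
generated by $V$. We prove that $VL^t\cap L_0\subseteq K$ by induction on
$t$, starting from $V_0=0$.

It suffices to consider a product $V_iP_1\cdots P_t$ of degree zero in
which each $P_j$ is a homogeneous component of $U$ or of $B$. By
\eqref{j1} and the induction hypothesis, the $P_j$ may be permuted
modulo $K$. If one of them is $U_k$, put it last; the product then lies
in $L_{-k}U_k=K_k$. Otherwise choose a smallest subfamily of the $P_j$
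whose degrees add up to $-i$. It has fewer than $n$ members, because any
$n$ residues modulo $n$ have a nonempty subfamily with zero sum. Put
these factors first; the product is then zero by the definition of $V_i$.
\end{proof}

\section{Properties of the ideals $K_k$}

The next lemma trades multiplications by $K_k$ for multiplications by
subspaces that all have degree $k$ or all have degree $-k$. Subscripts on
$X,Y,P,W$ in this section are labels, not degrees.

\begin{lemma}\label{l-coll}
Let $s,k\in G$, and let $A$ be a subspace of dimension at most $1$. Then
$L_sK_k^{4n}$ is contained in a sum of products $L_sP_1\cdots P_{2n}$. In
each of them the $P_i$ all lie in $U_k$ or all lie in $U_{-k}$, and
\begin{equation}\label{indep}
(L_0+A)P_{i_1}\cdots P_{i_j}\subseteq U
\quad\text{whenever $j\ge1$ and $i_1,\dots,i_j$ are distinct.}
\end{equation}
\end{lemma}

\begin{proof}
For $i=1,\dots,4n$ in turn, choose $X_i\subseteq L_k$ and
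$Y_i\subseteq L_{-k}$ satisfying \eqref{fresh} with
\[
B=L_0+A+\sum_{j<i}(X_j+Y_j).
\]
This is possible because $\dim B\le\sigma$. Consider a product of at most
$\ell+1$ factors taken from $L_0$, $A$ and the $X_i,Y_i$, involving at
least one of the latter. If the greatest label $i$ occurs exactly once,
the product lies in $U$ by Lemma~\ref{l-calc}(b). It follows that the
spaces
\[
\widehat X_i=\sum_{j=0}^{2n}X_iL_0^j
\]
lie in $U_k$, that any $2n$ of them with distinct labels satisfy
\eqref{indep}, and that $\widehat X_iY_j\subseteq U_0=0$ for $i\ne j$.
The same holds with the roles of $X,k$ and $Y,-k$ exchanged.

Expand $L_sK_k^{4n}=L_s(X_1Y_1)\cdots(X_{4n}Y_{4n})$ by \eqref{j2}. In
each of the resulting left-normed products, the $i$th bracket has become
a pair of consecutive factors $Y_i,X_i$ or $X_i,Y_i$. At least $2n$ pairs
have the same order, and by symmetry we may suppose that it is $Y_i,X_i$.
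Rewrite each pair of the other order by the inclusion
$WX_iY_i\subseteq WY_iX_i+WL_0$. We are left with products in which $L_s$
is followed by at least $2n$ pairs $Y_i,X_i$, interspersed with at most
$2n$ factors $L_0$.

Now move the $X_i$ to the right end, beginning with the last one and
preserving their order. A moving factor $P\subseteq\widehat X_i$ has to
pass only factors $Y_j$ with $j>i$ and factors $L_0$. For these,
\eqref{j1} gives
\[
WPY_j\subseteq WY_jP,\qquad WPL_0\subseteq WL_0P+W(PL_0).
\]
In the last summand we continue by moving $PL_0$. There are at most $2n$
factors $L_0$, so the moving factor always stays inside $\widehat X_i$.
Every resulting product therefore ends with $2n$ factors contained in
spaces $\widehat X_i$ with distinct labels. The segment before them has
degree $s-2nk=s$, as required.
\end{proof}

\begin{lemma}\label{l-four}
Let $s,k\in G$, $W=L_sK_k^{4n}$ and $\Gamma=s+\Z k$. Then

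\textup{(a)} $W=0$ if $s\in\Z k$;

\textup{(b)} $W\subseteq\sum_{j=0}^{n-1}L_r(L_k+L_{-k})^j$ for every
$r\in\Gamma$;

\textup{(c)} $L_{-s}W\subseteq K_k+K_r$ for every $r\in\Gamma$;

\textup{(d)} $L_{-s}W\subseteq\sum_{r\in\Gamma}K_r$.
\end{lemma}

\begin{proof}
In (c) and (d) it suffices to treat $AW$ for each subspace
$A\subseteq L_{-s}$ of dimension at most $1$. In (a) and (b) take $A=0$.
By Lemma~\ref{l-coll} we may replace $W$ by one of the products
$L_sP_1\cdots P_{2n}$. The assertions are unchanged when $k$ is replaced
by $-k$, so assume that all $P_i\subseteq U_k$. Put
$W_i=L_sP_1\cdots P_i$ for $0\le i\le 2n$.

(a) If $t\in\Z k$, then $L_tP_1\cdots P_j\subseteq L_0$ for some
$0\le j<n$. By \eqref{indep}, the next $n$ factors take this segment into
$U_0=0$. Thus
\begin{equation}\label{kill}
L_tP_1\cdots P_{2n}=0\qquad(t\in\Z k).
\end{equation}

(b) We have $W_{2n-j}\subseteq L_r$ for some $0\le j<n$.

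(c) For any subspace $Q$, inclusion \eqref{j2} gives
\begin{equation}\label{parts}
QW_i\subseteq(QW_{i-1})P_i+(QP_i)W_{i-1}.
\end{equation}
If the total degree is zero, the first summand lies in $L_{-k}U_k=K_k$.
Choose $1\le j\le n$ with $s-jk=r$. Using \eqref{parts} $j$ times and
then \eqref{indep}, we obtain
\[
AW_{2n}\subseteq K_k+(AP_{2n}\cdots P_{2n-j+1})W_{2n-j}
\subseteq K_k+U_{-r}L_r=K_k+K_r .
\]

(d) This time use \eqref{parts} with $Q=A$ for $i=2n,\dots,1$, always
expanding the first summand:
\[
AW_{2n}\subseteq(AL_s)P_1\cdots P_{2n}
+\sum_{i=1}^{2n}\bigl((AP_i)W_{i-1}\bigr)P_{i+1}\cdots P_{2n}.
\]
The first term vanishes by \eqref{kill} with $t=0$. In the $i$th term of
the sum, distribute $P_{i+1},\dots,P_{2n}$ between $AP_i$ and $W_{i-1}$
by \eqref{j1}. In every resulting product the factor beginning with
$AP_i$ lies in $U_{-r}$ for some $r\in\Gamma$, by \eqref{indep}, and the
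other factor lies in $L_r$. Hence the product lies in $K_r$.
\end{proof}

\section{Completion of the proof of Theorem \ref{t-gr}}

\begin{lemma}\label{l-arith}
Every coset $\Gamma=s+\Z k$ in $G$ contains an element $r$ with
$k\in\Z r$, and an element $q$ such that $q\in\Z x$ for all $x\in\Gamma$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $n$ is a prime power.
If $s\in\Z k$, take $r=k$ and $q=0$. Otherwise $\Z k$ is a proper
subgroup of $\Z s$ and every element of $\Gamma$ generates $\Z s$, so we
take $r=q=s$.
\end{proof}

Put $h=4n^2$. For $t\in G$ define an ideal of $L_0$ by
\[
I_t=\sum_{k:\ t\in\Z k}K_k .
\]
Then $I_0=K$, and $I_k\subseteq I_t$ whenever $t\in\Z k$. By
Lemmas~\ref{l-four}(c),(d) and~\ref{l-arith}, for all $s,k\in G$ we have
\begin{equation}\label{gain}
L_{-s}(L_sK_k^{4n})\subseteq I_k\cap I_q
\quad\text{for some } q\in s+\Z k .
\end{equation}
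Lemma~\ref{l-calc}(c) puts $L_sI_t^h$ in the sum of the spaces
$L_sK_k^{4n}$ with $t\in\Z k$. Therefore \eqref{gain} and
Lemma~\ref{l-four}(a) yield, respectively,
\begin{align}
L_{-s}(L_sI_t^h)&\subseteq I_t,\label{keep}\\
L_{\pm t}I_t^h&=0.\label{nil}
\end{align}

For nonempty $S\subseteq G$ and for $e\ge1$, let
\[
I_S=\bigcap_{t\in S}I_t,\qquad J_e=\sum_{|S|\ge e}I_S .
\]
These are ideals of $L_0$, with $J_1=K$ and $J_{n+1}=0$.

\begin{proposition}\label{p-count}
Let $T=2^n(n+1)h$. Then $L_{-s}(L_sJ_e^T)\subseteq J_{e+1}$ for all
$s\in G$ and $1\le e\le n$.
\end{proposition}

\begin{proof}
There are at most $2^n$ sets $S$, and each $I_S$ lies in $K$. Two
applications of Lemma~\ref{l-calc}(c) give
\[
L_sJ_e^T\subseteq\sum_{|S|\ge e}L_sK^hI_S^{nh}
\subseteq\sum_{|S|\ge e}\ \sum_{k\in G}L_sK_k^{4n}I_S^{nh}.
\]
Consider one summand $W=L_sK_k^{4n}I_S^{nh}$, and take $q$ as in
\eqref{gain}. By Lemma~\ref{l-calc}(c), $W$ lies in $L_sK_k^{4n}$ and in
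$L_sI_t^h$ for every $t\in S$. So \eqref{gain} and \eqref{keep} show that
\[
L_{-s}W\subseteq I_{S\cup\{k,q\}}.
\]
The right side lies in $J_{e+1}$ unless both $k$ and $q$ belong to $S$.

If they do, then $W=0$. Indeed, by Lemma~\ref{l-four}(b) the space
$L_sK_k^{4n}$ lies in a sum of products of at most $n$ factors, each
equal to $L_q$, $L_k$ or $L_{-k}$. Distribute the $nh$ multiplications by
$I_S$ among these factors by Lemma~\ref{l-calc}(a). In each term some
factor receives at least $h$ of them. It vanishes by \eqref{nil}, because
$I_S\subseteq I_k\cap I_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-gr}]
Let $d$ be the number given by Proposition~\ref{p-crit} for
$T=2^n(n+1)h$. It depends only on $n$. If a homogeneous subalgebra $M$
has $M_0\subseteq J_e$, then $M^{(d)}\subseteq L(LJ_e^T)$. For $e\le n$
this implies $M^{(d)}\cap L_0\subseteq J_{e+1}$ by
Proposition~\ref{p-count}, and for $e=n+1$ it implies $M^{(d)}=0$. The
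ideal $Z$ of Lemma~\ref{l-ideal} has $(m,n)$-bounded codimension and
$Z_0\subseteq J_1$. Hence $Z^{((n+1)d)}=0$.
\end{proof}

\section{Extension of the ground field}

This section involves no grading or automorphism. For $\beta=0$,
relations \eqref{lt} with variable coefficients were studied
in~\cite{ckr}. We use two standard devices from the theory of locally
linearly dependent operators (see~\cite{sp}): passage to the dual space,
and perturbation of maps of bounded rank as in~\cite{fl}.

A \emph{partial map} of a multilinear map is a linear map obtained by
fixing all arguments but one. The following fact is folklore.

\begin{lemma}\label{l-plane}
If the values of a multilinear map $\Phi$ span a space of dimension $2$,
then some partial map has rank $2$. Consequently, whenever the span of
the values has dimension at most $2$, each of its vectors is a value.
\end{lemma}

\begin{proof}
Suppose that all partial maps have rank at most $1$. We show by induction
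on the number of arguments that any two nonzero values $\Phi(x,x')$ and
$\Phi(y,y')$ are proportional; here $x$ and $y$ are the first arguments.
A vector space is not the union of two proper subspaces, so there is $z$
with $\Phi(z,x')\ne0$ and $\Phi(z,y')\ne0$. These two values are
proportional to each other by induction, and to $\Phi(x,x')$ and
$\Phi(y,y')$, respectively, by the rank assumption.
\end{proof}

\begin{proposition}\label{p-const}
A Lie type algebra $L$ either satisfies \eqref{lt} with $\alpha\ne0$ and
$\beta$ independent of $a,b,c$, or has a soluble ideal of derived length
at most $4$ and codimension at most $375^2$.
\end{proposition}

\begin{proof}
Define a multilinear map $\Psi\colon L\times L\times L\times L^*\to\F^3$
by
\[
\Psi(a,b,c,\mu)=\bigl(\mu([[a,b],c]),\ \mu([a,[b,c]]),\
\mu([[a,c],b])\bigr).
\]
By \eqref{lt}, neither $(1,0,0)$ nor $(0,1,0)$ is a value of $\Psi$. If
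neither lies in the span of the values, some linear form vanishes on that
span and on neither of the two vectors. This form gives \eqref{lt} with
constant coefficients.

We may therefore assume that one of these vectors, say $e$, lies in the
span. By Lemma~\ref{l-plane} the span is $\F^3$. Also $|\F|\ge3$. For
otherwise the lemma, applied to $\Psi$ followed by
$(x,y,z)\mapsto(x+y,z)$, would give a value of $\Psi$ with $x+y=1$ and
$z=0$, which is one of the two excluded vectors.

\smallskip
\emph{Step 1: grouping the arguments.}
A partition of the four arguments into $k$ blocks makes $\Psi$ a
multilinear map on $V_1\times\dots\times V_k$, where $V_i$ is the tensor
product of the spaces in the $i$th block. Choose a partition with the
fewest blocks for which $e$ is not a value. Then $2\le k\le4$, and all
partial maps have rank at most $2$. Number the blocks so that $\mu$ is
not in the first.

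For each $j>1$, merging blocks $1$ and $j$ makes $e$ a value. Hence for
some tuple $z$ of the remaining arguments, $e$ lies in the span of the
values of the bilinear map $\Psi(\cdot,\cdot,z)$ on $V_1\times V_j$. By
Lemma~\ref{l-plane} this span is $\F^3$. Let $Y_j\subseteq V_j$ be
spanned by three vectors that produce a basis of $\F^3$ in this way,
together with the $j$th entries of the tuples $z$ chosen for the other
indices. Then $\dim Y_j\le5$, and for each $j>1$
\begin{equation}\label{span}
\Psi(V_1,Y_j,z)\ \text{spans}\ \F^3\quad\text{for some }
z\in\prod_{i\ne1,j}Y_i .
\end{equation}
The subspace $N=\{u\in V_1:\Psi(u,Y_2,\dots,Y_k)=0\}$ has codimension at
most $3\cdot5^3=375$ in $V_1$.

\smallskip
\emph{Step 2: $\Psi(N,V_2,\dots,V_k)=0$.}
The determinant of three values of a partial map is trilinear in the
three chosen vectors, and is a cubic form in each fixed argument. Since
$|\F|\ge3$, a cubic form that vanishes everywhere is zero: the
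coefficients of the cubes are values of the form, and the rest has degree
at most $2$ in each coordinate. Thus the partial maps still have rank at
most $2$ after any extension of scalars. In this step we use only that
fact and \eqref{span}, so we may assume that $\F$ is infinite.

Let $\Psi(u,Y_2,\dots,Y_k)=0$. It suffices to show that any one $Y_j$ can
be replaced here by $V_j$, since \eqref{span} survives such replacements.
Suppose that $\Psi(u,v,z)\ne0$ for some $v\in V_j$ and
$z\in\prod_{i\ne1,j}Y_i$. This inequality and the spanning condition in
\eqref{span} each hold wherever a certain nonzero polynomial in $z$ does
not vanish. So we can choose $z$ satisfying both. Put
$\Phi=\Psi(\cdot,\cdot,z)$ and $w=\Phi(u,v)\ne0$.

By Lemma~\ref{l-plane}, applied modulo $\F w$, there are $x,x'\in V_1$
and $y,y'\in Y_j$ such that one of the pairs $\Phi(x,y),\Phi(x,y')$ and
$\Phi(x,y),\Phi(x',y)$ is independent modulo $\F w$. In the first case
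the partial map $\Phi(x+tu,\cdot)$ takes the values
\[
\Phi(x,y),\qquad \Phi(x,y'),\qquad \Phi(x,v)+tw .
\]
In the second case $\Phi(\cdot,y+tv)$ takes the values
\[
\Phi(x,y)+t\Phi(x,v),\qquad \Phi(x',y)+t\Phi(x',v),\qquad tw .
\]
In either case the three values are independent for all but finitely many
$t\in\F$. This contradicts the bound on the ranks.

\smallskip
\emph{Step 3: the ideal.}
We return to the original field. Let $M=L^{(2)}$, which is an ideal by
\eqref{j1}. Suppose that the first block is a proper subset of
$\{a,b,c\}$. Then one of the three monomials defining $\Psi$ is a
product, in some order, of a monomial $\pi$ in the variables of that
block and a monomial in the other variables. If the first block is
$\{a,b,c\}$, let $\pi=[[a,b],c]$. The values of each monomial just
mentioned span a space containing $M$. Regard $\pi$ as a linear map
$V_1\to L$. By Step~2, $\pi(N)$ annihilates $M$ on one side. Hence one of
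the spaces
\[
\{x\in M:[x,M]=0\},\qquad\{x\in M:[M,x]=0\}
\]
has codimension at most $375$ in $M$. Call it $A$. Clearly $[A,A]=0$.
Moreover $[A,L]\subseteq A$: for $x\in A$, $y\in L$ and $w\in M$, apply
\eqref{lt} to the triple $(x,y,w)$ in the first case and to $(w,x,y)$ in
the second.

Right multiplications therefore act on $M/A$, and
$Z=\{z\in L:[M,z]\subseteq A\}$ has codimension at most $375^2$. For
$w\in M$, $z\in Z$ and $y\in L$, both $[w,[z,y]]$ and $[w,[y,z]]$ are
linear combinations of $[[w,z],y]\in A$ and $[[w,y],z]\in A$. So $Z$ is
an ideal. Finally, $Z^{(3)}\subseteq[M,Z]\subseteq A$, whence
$Z^{(4)}=0$.
\end{proof}

\begin{remark}
Property \eqref{lt} can indeed be lost over a larger field. On
$\mathbb R^2$, with basis $v_1,v_2$, let
$f(b,c)=b_1c_1+b_2c_2+b_1c_2-b_2c_1$ and $g(b,c)=b_1c_1+2b_2c_2$. Take
the real algebra with basis $a,v_1,v_2,u_1,u_2,z,w$, where
\[
[a,v_i]=u_i,\quad[u_i,v_j]=f(v_i,v_j)w,\quad
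[v_i,v_j]=g(v_i,v_j)z,\quad[a,z]=w
\]
and all other products of basis elements are zero. It is of Lie type
provided that $f(b,c)$ and $g(b,c)$ vanish simultaneously whenever
$f(c,b)=0$. For $b\ne0$ the last equation means
$c=t(b_1-b_2,\,b_1+b_2)$. Then $f(b,c)=2t(b_1^2+b_2^2)$ and
$g(b,c)=t(b_1^2+b_1b_2+2b_2^2)$, so the condition holds. Over
$\mathbb C$, however, $b=v_1+iv_2$ gives $[[a,b],b]=0$ and
$[a,[b,b]]=-w$.
\end{remark}

\section{Completion of the proof of Theorem \ref{t-aut}}

Let $\varphi$ be the given automorphism. By Proposition~\ref{p-const} we
may assume that \eqref{lt} holds with constant coefficients. It is then a
multilinear identity, and so persists under extensions of $\F$.

If $\F$ has characteristic $p>0$, let $p^a$ be the largest power of $p$
dividing $n$. Since $\varphi^{p^a}-1=(\varphi-1)^{p^a}$, the fixed-point
subalgebra of $\varphi^{p^a}$ has dimension at most $p^am\le nm$.
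Replacing $\varphi$ by this power, we may assume that $n$ is invertible
in $\F$.

Let $\omega$ be a primitive $n$th root of unity, and put
$\widetilde L=L\otimes_\F\F(\omega)$. The eigenspaces
$\ker(\varphi-\omega^i)$ make $\widetilde L$ a $(\Z/n\Z)$-graded Lie type
algebra over $\F(\omega)$ whose zero component has dimension $m$. By
Theorem~\ref{t-gr}, $\widetilde L$ has a soluble ideal $Z$ of $n$-bounded
derived length and of $(m,n)$-bounded codimension $c$. Then $Z\cap L$ is
an ideal of $L$ of no greater derived length, and its codimension over
$\F$ is at most $c\,[\F(\omega):\F]\le cn$. \qed

\end{document}
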